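\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fr}[1]{\langle #1\rangle}

\title{Conformal metrics of negative sectional curvature on manifolds with boundary and open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M^n$ be a smooth connected manifold of dimension $n\geq 3$. When $M$ is compact with non-empty boundary, Gursky, Streets \& Warren asked whether a given metric on $M$ is conformal to one with negative sectional curvature, or with negative curvature operator. We show that this is always so if no boundary condition is imposed. If the new metric is required to agree with the old one on $\partial M$, or to be conformally compact, we show that it is so for every metric if and only if $M$ is built from handles of index at most one. For manifolds without boundary, the same condition characterises those on which every conformal class contains a complete metric of bounded negative curvature. In particular, every Riemannian metric on $\mathbb{R}^n$ is conformal to a complete metric of negative sectional curvature. We obtain the corresponding results for all intermediate Ricci curvatures, together with a homological obstruction which applies to complete metrics with no lower curvature bound.
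\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

By the uniformisation theorem, every non-compact Riemannian surface is conformal to a complete surface of curvature $0$ or $-1$. In higher dimensions, complete conformal metrics of constant negative scalar curvature were constructed by Loewner \& Nirenberg \cite{LN74} on smooth bounded Euclidean domains, and by Aviles \& McOwen \cite{AM88} in the interior of any compact manifold with boundary. Following work of Guan \cite{Guan08}, it was shown by Gursky, Streets \& Warren \cite{GSW11} that negative Ricci curvature can likewise be achieved in every conformal class on such a manifold.\medskip

One would like to know how much of this survives for the full curvature tensor. The following problem is part of Question 1.1 in \cite{GSW11} and the paragraphs that follow it.\medskip

\noindent\textbf{The conformal negative curvature problem:} \textit{Let $(M,g_0)$ be a compact Riemannian manifold with non-empty boundary. Is there a metric $g=e^{2\phi}g_0$ with negative sectional curvature, or with negative curvature operator, such that}
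\begin{enumerate}[(P1)]
\item \textit{$\phi$ is smooth on $M$, with no condition on $\partial M$; or}
\item \textit{$\phi$ is smooth on $M$ and $\phi=0$ on $\partial M$; or}
\item \textit{$g$ is complete in the interior of $M$?}
\end{enumerate}

Version (P3) also makes sense on any manifold without boundary, where it is a direct analogue of the uniformisation problem for surfaces. Two features set these questions apart from their counterparts for the Ricci tensor. When $n\geq4$, the sectional curvature involves the Weyl tensor, on which a conformal change acts only by scaling. Moreover, the Cartan-Hadamard theorem shows that the answer to (P3) must depend on the topology of $M$.\medskip

Throughout the paper, manifolds are smooth, connected and of dimension $n\geq 3$, and need not be orientable. An \textit{open} manifold is a non-compact manifold without boundary. We write $\sec_g$ for the sectional curvature and $\cR_g$ for the curvature operator of $g$. For $1\leq k\leq n-1$ and an orthonormal frame $E=(E_0,\dots,E_k)$ at a point, the normalised $k$'th intermediate Ricci curvature is
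\begin{align*}
\Ric^k_g(E)=\frac1k\sum_{i=1}^k\sec_g(E_0,E_i).
\end{align*}
An inequality for $\Ric_g^k$ is understood to hold for all such frames. Thus $\Ric^1_g<0$ means $\sec_g<0$, and $\Ric_g^{n-1}<0$ means that the Ricci tensor is negative definite. The relevant topological condition is the following.

\begin{defn}\label{hb}
A compact manifold $M$ with non-empty boundary is a \textit{$k$-handlebody} if there is a Morse function $v:M\to(-\infty,0]$ with $v^{-1}(0)=\partial M$ and $dv\neq0$ on $\partial M$, all of whose critical points have index at most $k$. An open manifold $M$ is an \textit{open $k$-handlebody} if there is a proper Morse function $v:M\to[0,\infty)$, all of whose critical points have index at most $k$.
\end{defn}

We recall that $u\in C^\infty(M)$ is a \textit{defining function} if $u>0$ in the interior of $M$, while $u=0$ and $du\neq 0$ on $\partial M$. The metric $u^{-2}g_0$ is then called conformally compact. It is complete, and its sectional curvatures tend to $-|du|^2_{g_0}$ at $\partial M$. For manifolds with boundary, our answer reads:

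\begin{thm}\label{A}
Let $M$ be a compact manifold with non-empty boundary.
\begin{enumerate}[(a)]
\item Every metric on $M$ is conformal to a smooth metric on $M$ with negative curvature operator.
\item For $1\leq k\leq n-1$, the following are equivalent:
\begin{enumerate}[(i)]
\item $M$ is a $k$-handlebody.
\item For every metric $g_0$ on $M$, there is $g\in[g_0]$ with $\Ric^k_g<0$ on $M$ and $g=g_0$ on $\partial M$.
\item For every metric $g_0$ on $M$, there is a defining function $u$ such that $g=u^{-2}g_0$ satisfies $\Ric^k_g<0$ in the interior of $M$.
\end{enumerate}
When these hold, one can make $\partial M$ strictly convex in (ii) and $|du|_{g_0}=1$ on $\partial M$ in (iii). If $k=1$, one can also make $\cR_g$ negative definite in both.
\end{enumerate}
\end{thm}

The second theorem concerns manifolds without boundary. No assumption is made on the ends of $M$, or on the behaviour of the conformal class at infinity.

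\begin{thm}\label{B}
Let $M$ be a manifold without boundary and let $1\leq k\leq n-1$. The following are equivalent:
\begin{enumerate}[(i)]
\item $M$ is an open $k$-handlebody.
\item Every conformal class on $M$ contains a complete metric $g$ with bounded sectional curvature and $\Ric^k_g<0$.
\item Every conformal class on $M$ contains a complete metric $g$ with bounded sectional curvature and $\Ric^k_g\leq0$.
\end{enumerate}
When these hold, the metric in (ii) can be chosen so that its curvature tends to zero at infinity and, if $k=1$, so that $\cR_g$ is negative definite.
\end{thm}

Since $\mathbb{R}^n$ is an open $1$-handlebody, the Cartan-Hadamard theorem has a converse within each individual conformal class:

\begin{cor}\label{C}
A simply connected Riemannian manifold without boundary is conformal to a complete manifold of non-positive sectional curvature if and only if it is diffeomorphic to $\mathbb{R}^n$. In that case, it is conformal to a complete manifold with $-1\leq\sec<0$ and negative curvature operator.
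\end{cor}

\begin{rmk}
Jin \cite{Jin88} showed that the complement of a point in a closed manifold of negative scalar curvature carries no complete conformal metric of constant scalar curvature. By Aubin \cite{Aub70}, the closed manifold may be taken to be diffeomorphic to $\mathbb{S}^n$. Corollary \ref{C} therefore produces, for each $n\geq3$, a complete simply connected manifold with $-1\leq\sec<0$ on which the Yamabe problem has no complete solution.
\end{rmk}

The complete metrics in Theorems \ref{A} and \ref{B} have bounded curvature. Our third theorem shows that, at the level of homology, the obstruction persists for arbitrary complete metrics. Consider the condition
\begin{align}\label{hom}
H_j(M;A)=0\quad\text{for all }j>k\text{ and all local coefficient systems }A,
\end{align}
which is satisfied by every $k$-handlebody, compact or open.

\begin{thm}\label{D}
Let $1\leq k\leq n-1$.
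\begin{enumerate}[(a)]
\item Let $(M,g_0)$ be compact with non-empty boundary and $\Ric^k_{g_0}>0$. If the interior of $M$ carries a complete metric $g$ conformal to $g_0$ with $\Ric^k_g\leq0$, then \eqref{hom} holds. If in addition $k=1$, then $M$ is homotopy equivalent to a graph, and is a $1$-handlebody when $n=3$.
\item Every open manifold $M$ has a conformal class with the following property: if it contains a complete metric $g$ with $\Ric^k_g\leq0$, then \eqref{hom} holds.
\end{enumerate}
\end{thm}

By a theorem of Gromov \cite{Gro69}, metrics $g_0$ as in (a) exist on every compact manifold with non-empty boundary. Consequently, a compact $3$-manifold admits a solution to (P3) for every $g_0$ precisely when it is a $1$-handlebody.\medskip

We next describe the earlier work that is closest to these theorems. Version (P1) was solved for sectional curvature by Yuan when $n=3$ \cite{Yuan23}, and later when $g_0$ is locally conformally flat \cite{Yuan25}. In both cases the Weyl tensor vanishes, and Theorem \ref{A}(a) removes this restriction. Concerning (P3), Gursky, Streets \& Warren \cite{GSW10} obtained complete conformal metrics of almost negative sectional curvature when $n=3$, and Han \& Shen \cite{HS17} proved that the Loewner-Nirenberg metric of a bounded convex Euclidean domain has negative sectional curvature. Pigola \& Veronelli \cite{PV16} used a conformal change in a collar to extend a negatively curved manifold with convex boundary to a complete one. Recently, Wang \& Zhu \cite{WZ26} showed that on a class of manifolds containing the $1$-handlebodies, every boundary metric and every conformal infinity is realised by a metric with negative curvature operator. In their work the conformal class in the interior is free, whereas here it is prescribed. Topological obstructions of a related kind, for negativity conditions on the Schouten tensor, have been found by Fang \& Gursky \cite{FG26}. When $k=n-1$, the existence of complete conformal metrics of negative Ricci curvature is not new; see \cite{GSW11} and compare Lohkamp \cite{Loh94}. Finally, M\"uller \& Nardmann \cite{MN15} proved that every conformal class contains a complete metric whose curvature decays at infinity, without control on its sign.\medskip

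The proofs are organised into three steps.
\begin{enumerate}
\item For existence, we take $\phi=F(v)$, where $v$ is a Morse function and $F$ is increasing and very convex. Away from the critical points of $v$, the term $F'^2$ makes all planes negatively curved except those containing $\nabla v$, and the term $F''$ takes care of these. Each of the two terms is large enough to absorb the Weyl tensor. At the critical points, the bound on the index allows us to make the Hessian of $v$ do the same job.

\item For the converse statements, we test the problem on a background metric of positive curvature. The conformal factor then provides a handle decomposition.

\item If $g$ has unbounded curvature, we cannot convert the conformal factor into a proper function. We instead push cycles along its gradient flow, and show that they sweep out finite volume. Completeness then forces their tracks to have arbitrarily small cross-sections.
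\end{enumerate}

In Step 1 we use the technique, due to Yuan \cite{Yuan22}, of exponentiating a function without critical points. The term $F''\,dv\otimes dv$ was used to treat borderline conditions on the Schouten tensor by Yuan \cite{Yuan23,Yuan25} and by Duncan \& Nguyen \cite[Lemma 2.1]{DN25}. Rapidly growing functions of an exhaustion were used to make the curvature decay in \cite{MN15}. The link between partial convexity and handles, used in Step 2, goes back to Sha \cite{Sha86,Sha87} and Wu \cite{Wu87}. The outcome of Step 2 applies to individual conformal classes, and we record it here:

\begin{thm}\label{E}
Suppose that $\Ric^k_{g_0}\geq1$ on $M$, and that $g=e^{2\phi}g_0$ satisfies $\Ric^k_g\leq0$ in the interior of $M$.
\begin{enumerate}[(a)]
\item Let $M$ be compact with non-empty boundary. If $\phi$ is smooth on $M$ and vanishes on $\partial M$, or if $e^{-\phi}$ is a defining function, then $M$ is a $k$-handlebody.
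\item If $M$ has no boundary and $g$ is complete with bounded sectional curvature, then $M$ is an open $k$-handlebody.
\end{enumerate}
\end{thm}

\begin{cor}\label{F}
A domain $\Omega$ in the round sphere $\mathbb{S}^n$ carries a complete conformal metric with $-1\leq\sec<0$ if and only if it is an open $1$-handlebody. A domain $\Omega\subset\mathbb{S}^3$ with smooth non-empty boundary carries a complete conformal metric with $\sec\leq0$ if and only if $\overline\Omega$ is a $1$-handlebody.
\end{cor}

\begin{proof}
Existence is given by Theorems \ref{B} and \ref{A}, after a rescaling. For necessity, apply Theorems \ref{E}(b) and \ref{D}(a) with $g_0$ the round metric.
\end{proof}

For example, the exterior of a hyperbolic knot has a complete hyperbolic metric in its interior, but no complete metric of non-positive curvature in the conformal class inherited from $\mathbb{S}^3$.\medskip

We do not know whether the curvature bound can be dropped from Theorem \ref{B}(iii). Without it, we prove only what is stated in Theorem \ref{D}.\medskip

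Section \ref{s2} contains the existence statements in Theorems \ref{A} and \ref{B}. Theorem \ref{E} is proved in Section \ref{s3}, where we also complete the proofs of Theorems \ref{A} and \ref{B}. Section \ref{s4} is devoted to Theorem \ref{D}, and Appendix \ref{app} to a deformation lemma needed there.

\section{Proof of existence in Theorems \ref{A} and \ref{B}: negative curvature from Morse functions}\label{s2}

This section carries out Step 1. Unless indicated otherwise, derivatives, norms and frames are taken with respect to $g_0$, and symmetric tensors are measured in the operator norm. For a function $\phi$, put
\begin{align*}
S_{g_0}[\phi]=\nabla^2\phi-d\phi\otimes d\phi+\frac12|d\phi|^2g_0.
\end{align*}
If $g=e^{2\phi}g_0$ and $S=S_{g_0}[\phi]$, the conformal transformation law for the curvature tensor is
\begin{align}\label{op}
e^{2\phi}\cR_g=\cR_{g_0}-\widehat S,\qquad \widehat S(Y\wedge Z)=SY\wedge Z+Y\wedge SZ,
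\end{align}
as endomorphisms of $\Lambda^2TM$. For a symmetric $2$-tensor $S$ and an orthonormal frame $E=(E_0,\dots,E_k)$, we write
\begin{align*}
S\fr{E}=S(E_0,E_0)+\frac1k\sum_{i=1}^kS(E_i,E_i),\qquad \ell_k(S)=\min_ES\fr{E}.
\end{align*}
Then \eqref{op} gives
\begin{align}\label{ric}
e^{2\phi}\Ric^k_g(e^{-\phi}E)=\Ric^k_{g_0}(E)-S_{g_0}[\phi]\fr{E}.
\end{align}
We will repeatedly use the elementary facts
\begin{align}\label{elem}
g_0\fr{E}=2\quad\text{and}\quad 0\leq(\xi\otimes\xi)\fr{E}\leq|\xi|^2\quad\text{for every covector }\xi.
\end{align}
Note also that $\ell_1(S)$ is the sum of the two least eigenvalues of $S$, which is the least eigenvalue of $\widehat S$.

\subsection{A pointwise criterion and adapted Morse functions}

All of our metrics come from the following lemma.

\begin{lem}\label{key}
Let $v$ be a smooth function on $M$, let $F$ be a smooth function of one variable and let $a>0$. Suppose that at a point $x\in M$,
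\begin{align}\label{c1}
\ell_k(\nabla^2v)+a|dv|^2>a^{-1}|\cR_{g_0}|,
\end{align}
and that at $v(x)$,
\begin{align}\label{c2}
F'\geq a\quad\text{and}\quad F''\geq aF'.
\end{align}
Then $g=e^{2F(v)}g_0$ satisfies $\Ric^k_g<0$ at $x$. If $k=1$, then $\cR_g$ is negative definite at $x$.
\end{lem}

\begin{proof}
With $S=S_{g_0}[F(v)]$, we have
\begin{align}\label{SF}
S=F'\nabla^2v+F''\,dv\otimes dv+F'^2\Big(\frac12|dv|^2g_0-dv\otimes dv\Big).
\end{align}
Fix a frame $E$ at $x$ and let $\theta=(dv\otimes dv)\fr{E}$. By \eqref{elem}, both $\theta$ and $|dv|^2-\theta$ are non-negative. By \eqref{c2}, both $F''$ and $F'^2$ are at least $aF'$. Hence
\begin{align*}
S\fr{E}&=F'\,\nabla^2v\fr{E}+F''\theta+F'^2\big(|dv|^2-\theta\big)\\
&\geq F'\big(\ell_k(\nabla^2v)+a|dv|^2\big)>|\cR_{g_0}|,
\end{align*}
where the last inequality uses \eqref{c1} and $F'\geq a$. Thus $\ell_k(S)>|\cR_{g_0}|$, and the two conclusions follow from \eqref{ric} and \eqref{op}, respectively.
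\end{proof}

We call a function $v$ \textit{$k$-adapted} if $\ell_k(\nabla^2v)>0$ at each of its critical points. For such a function, the open sets on which \eqref{c1} holds increase with $a$ and cover $M$. Therefore
\begin{align}\label{cpt}
\text{on any compact subset of $M$, \eqref{c1} holds for all sufficiently large }a.
\end{align}

\begin{lem}\label{adapt}
Let $v$ be a Morse function whose critical points lie in the interior of $M$ and have index at most $k\leq n-1$. Then there is a diffeomorphism $\Psi$ of $M$, equal to the identity near $\partial M$, such that $v\circ\Psi$ is $k$-adapted.
\end{lem}

\begin{proof}
Let $p$ be a critical point of index $j\leq k$. Choose a subspace $V\subset T_pM$ of dimension $n-j$, let $\pi$ be the symmetric form associated with the orthogonal projection onto $V$, and put $B=(2k+1)\pi-g_0$. The span $\Pi$ of a frame $E=(E_0,\dots,E_k)$ meets $V$ in at least a line, so $\tr_\Pi\pi\geq1$. Thus $\pi\fr{E}\geq\frac1k$, and
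\begin{align*}
\ell_k(B)\geq\frac{2k+1}{k}-2>0.
\end{align*}
Since $B$ is non-degenerate of index $j$, there is $L\in GL(T_pM)$ with $\nabla^2v(L\,\cdot,L\,\cdot)=B$. Composing $L$ with a reflection preserving $B$, we may assume that $\det L>0$. Then $L$ is a product of exponentials. Cutting off the corresponding linear vector fields in a chart and composing their time-one flows, we obtain a diffeomorphism supported in an arbitrarily small ball, which fixes $p$ and has differential $L$ there. Doing this in a locally finite family of disjoint balls, one for each critical point, yields $\Psi$.
\end{proof}

\subsection{Compact manifolds with boundary}

\begin{proof}[Proof of Theorem \ref{A}(a)]
There is a smooth function $v$ on $M$ without critical points: take a Morse function on the double of $M$ and move its critical points out of $M$ by a diffeomorphism (see \cite[Lemma 2.1]{Yuan25}). This function is trivially $1$-adapted. Choose $a$ by \eqref{cpt}, and apply Lemma \ref{key} with $k=1$ and $F(t)=e^{a(t-\min v)}$.
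\end{proof}

\begin{proof}[Proof that (i) implies (ii), (iii) and the last assertions in Theorem \ref{A}(b)]
Let $v$ be as in Definition \ref{hb}. By the uniqueness of collars, after composing $v$ with a diffeomorphism we may assume that $|dv|=1$ on $\partial M$. By Lemma \ref{adapt}, we may also assume that $v$ is $k$-adapted. Let $T=-\min v$, and take $a$ so large that \eqref{c1} holds on $M$.\medskip

For (ii), let $F(t)=e^{a(t+T)}-e^{aT}$. Then \eqref{c2} holds on $[-T,0]$ and $F(0)=0$, so Lemma \ref{key} gives the required metric. The principal curvatures of $\partial M$, with the sign that makes Euclidean balls convex, are increased by $F'(0)=ae^{aT}$. They are therefore positive if $a$ is large.\medskip

For (iii), let
\begin{align*}
F(t)=e^{2a(t+T)}-e^{2aT}-\ln(-t),\qquad -T\leq t<0.
\end{align*}
Writing $p=2ae^{2a(t+T)}\geq2a$ and $q=-1/t>0$, we have $F'=p+q\geq a$ and
\begin{align*}
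F''=2ap+q^2\geq ap+2a^2+q^2\geq a(p+q).
\end{align*}
Hence Lemma \ref{key} applies throughout the interior of $M$. The resulting metric is $u^{-2}g_0$, where
\begin{align*}
u=-v\exp\big(e^{2aT}-e^{2a(v+T)}\big)
\end{align*}
is a defining function with $|du|=1$ on $\partial M$.
\end{proof}

\subsection{Open manifolds}

On an open manifold, the constant $a$ in \eqref{cpt} may grow arbitrarily fast along an exhaustion. We need a function $F$ which keeps up with it, and whose derivatives nevertheless remain small in comparison with $e^F$.

\begin{lem}\label{growth}
For every non-decreasing function $a:[0,\infty)\to[1,\infty)$, there is a smooth function $F$ on $[0,\infty)$ such that
\begin{align*}
a\leq F'\leq e^{F/4}\quad\text{and}\quad aF'\leq F''\leq F'^2.
\end{align*}
\end{lem}

\begin{proof}
For each integer $i\geq1$, let
\begin{align*}
y_i(t)=\exp\Big(-\frac{i^2a(i)}{i-t}\Big)\quad\text{for }0\leq t<i,\qquad y_i(t)=0\quad\text{for }t\geq i.
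\end{align*}
Then $y_i$ is smooth and $-y_i'\geq ay_i$ on $[0,\infty)$. Choose $c_i>0$ with $c_i\|y_i\|_{C^i}\leq2^{-i-2}$. The function $y=\sum_ic_iy_i$ is smooth and positive, and $ay\leq-y'\leq\frac14$. Define
\begin{align*}
F(t)=-4\ln y(0)+\int_0^t\frac{ds}{y(s)}.
\end{align*}
Then $F'=1/y\geq4a$, and $F''/F'=-y'/y$ lies between $a$ and $F'/4$. In particular, $\ln F'-F/4$ is non-increasing. It vanishes at $t=0$, so $F'\leq e^{F/4}$.
\end{proof}

\begin{proof}[Proof that (i) implies (ii) and the last assertion in Theorem \ref{B}]
By Lemma \ref{adapt}, there is a proper $k$-adapted function $v:M\to[0,\infty)$. By \eqref{cpt}, we can choose a non-decreasing function $a\geq1$ such that, on each compact set $\{v\leq t\}$, inequality \eqref{c1} holds with the constant $a(t)$ and
\begin{align*}
|\cR_{g_0}|+|\nabla^2v|+|dv|^2\leq a(t).
\end{align*}
Let $F$ be given by Lemma \ref{growth}, and put $g=e^{2F(v)}g_0$. By Lemma \ref{key}, $\Ric_g^k<0$ on $M$, and $\cR_g$ is negative definite if $k=1$.\medskip

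Since $1\leq a\leq e^{F/4}$, we have $|dv|_g^2\leq ae^{-2F}\leq1$. As $v$ is proper, $g$ is complete. Finally, \eqref{SF} gives $|S|\leq2aF'^2\leq2F'^3$. By \eqref{op}, the eigenvalues of $\cR_g$ are thus bounded in absolute value by
\begin{align*}
e^{-2F}\big(a+4F'^3\big)\leq5e^{-5F/4},
\end{align*}
which tends to zero as $v\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{E}: Morse functions from negative curvature}\label{s3}

\subsection{Partial convexity of the conformal factor}

Let $\Pi$ be the span of a frame $E=(E_0,\dots,E_k)$. We observe that
\begin{align}\label{avg}
\text{the average of }S\fr{E}\text{ over the cyclic permutations of }E\text{ is }\frac{2}{k+1}\tr_\Pi S.
\end{align}
A function $w$ on $(M,g)$ is \textit{strictly $(k+1)$-convex} if $\tr_\Pi\nabla_g^2w>0$ for every tangent $(k+1)$-plane $\Pi$. Such a function is strictly subharmonic, and its non-degenerate critical points have index at most $k$.

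\begin{lem}\label{convex}
Under the curvature hypotheses of Theorem \ref{E}, the function $w=e^{2\phi}$ satisfies
\begin{align*}
\tr_\Pi\nabla^2_gw\geq k+1
\end{align*}
for every $(k+1)$-plane $\Pi$ in the interior of $M$, the trace being taken with respect to $g$.
\end{lem}

\begin{proof}
We apply \eqref{ric} with the roles of the two metrics exchanged, writing $g_0=e^{-2\phi}g$. For a $g$-orthonormal frame $E$, this gives
\begin{align*}
e^{-2\phi}&\leq e^{-2\phi}\Ric^k_{g_0}(e^\phi E)-\Ric^k_g(E)=-S_g[-\phi]\fr{E}\\
&=\nabla_g^2\phi\fr{E}+(d\phi\otimes d\phi)\fr{E}-|d\phi|_g^2\leq\nabla^2_g\phi\fr{E}.
\end{align*}
Since $\nabla_g^2w\geq2e^{2\phi}\nabla^2_g\phi$, it follows that $\nabla^2_gw\fr{E}\geq2$. Now use \eqref{avg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
(a) Suppose first that $\phi=0$ on $\partial M$. Since $w$ is strictly subharmonic, the strong maximum principle and the Hopf lemma give $w<1$ in the interior and $dw\neq0$ on $\partial M$. The critical set of $w$ is thus a compact subset of the interior. A $C^2$-small perturbation with compact support in the interior turns $w$ into a strictly $(k+1)$-convex Morse function $\widetilde w$, which is still less than $1$ in the interior. Then $v=\widetilde w-1$ is as in Definition \ref{hb}.\medskip

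If instead $u=e^{-\phi}$ is a defining function, then $w=u^{-2}$ again has no critical points near $\partial M$. We perturb $w$ in the same way, keeping it positive, and take $v=-\widetilde w^{-1/2}$. This function equals $-u$ near $\partial M$, and has the same critical points and indices as $\widetilde w$.\medskip

(b) As $w$ is strictly subharmonic, $M$ is not compact. On a complete open manifold with bounded sectional curvature, there are a smooth proper function $\rho\geq1$ and a constant $C>0$ with $|\nabla_g^2\rho|_g\leq C$; see Tam \cite{Tam10}. Since $w>0$, the function $w+\rho/(2C)$ is proper and bounded below by a positive constant. By Lemma \ref{convex}, its Hessian has trace at least $\frac{k+1}2$ on every $(k+1)$-plane. Morse functions are dense in the fine $C^2$ topology, and a sufficiently close Morse approximation is as in Definition \ref{hb}.
\end{proof}

\subsection{Tools concerning the choice of background metric}

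We use Gromov's $h$-principle \cite{Gro69} in the following form (see \cite[Section 7.2]{EM02}). \textit{Let $M$ be an open manifold, let $\mathcal{E}\to M$ be a natural fibre bundle, and let $\mathcal S$ be an open subset of the jet bundle $J^r\mathcal E$ which is invariant under local diffeomorphisms of $M$. Then every continuous section of $\mathcal S\to M$ is homotopic, through such sections, to the $r$-jet of a smooth section of $\mathcal E$.} The map $f$ in the next lemma will only be needed in Section \ref{s4}.

\begin{lem}\label{gromov}
Let $(M,h)$ be an open Riemannian manifold. Then there are a metric $g_0$ on $M$ with $\sec_{g_0}>1$ and a smooth map $f:M\to M$, homotopic to the identity, such that $f^*h<g_0$. Moreover, every compact manifold with non-empty boundary has a metric with $\sec>1$.
\end{lem}

\begin{proof}
Pairs $(g_0,f)$ are the sections of a natural bundle, where diffeomorphisms act on the source of $f$ only. The two inequalities define an open invariant subset $\mathcal S$ of its bundle of $2$-jets. At each point, the $2$-jets of metrics with a given $1$-jet and a given algebraic curvature tensor form a non-empty affine space. A partition of unity therefore gives a field of $2$-jets of metrics which have the same $1$-jet as $2h$ and have constant curvature $2$. Together with the $2$-jet of the identity map, this is a section of $\mathcal S$, and the $h$-principle yields $(g_0,f)$. For the last assertion, attach an open collar to the boundary and restrict the resulting metric.
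\end{proof}

Closed manifolds require a separate argument.

\begin{lem}\label{closed}
Every closed manifold $M$ has a conformal class which contains no metric with non-positive Ricci curvature.
\end{lem}

\begin{proof}
At a maximum point of $\phi$, we have $S_{g_0}[\phi]\leq0$. By \eqref{ric} with $k=n-1$, if $e^{2\phi}g_0$ has non-positive Ricci curvature, then so does $g_0$ at that point. It therefore suffices to find $g_0$ whose Ricci tensor has a positive eigenvalue at every point.\medskip

Let $B\Subset B'$ be open coordinate balls about a point $p$. Applying Lemma \ref{gromov} to $M\backslash\{p\}$ and modifying the result inside $B$, we obtain a metric $\bar g$ on $M$ with positive scalar curvature on the compact set $M\backslash B$. In the rest of this proof, norms refer to $\bar g$. Since $n\geq3$, there are orthonormal $1$-forms $\alpha,\beta$ on $B'$ which are orthogonal to $dx^1$. Let
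\begin{align*}
\tau_\lambda=\cos(\lambda x^1)(\alpha\otimes\alpha-\beta\otimes\beta)+\sin(\lambda x^1)(\alpha\otimes\beta+\beta\otimes\alpha).
\end{align*}
This tensor is trace-free, annihilates $\nabla x^1$ and has largest eigenvalue $1$. Choose $\chi\in C_c^\infty(B')$ with $\chi>|\Ric_{\bar g}|$ on $\overline B$, and put
\begin{align*}
g_\lambda=\bar g+2\lambda^{-2}|dx^1|^{-2}\chi\,\tau_\lambda.
\end{align*}
As $\lambda\to\infty$, we have $g_\lambda-\bar g=O(\lambda^{-1})$ in $C^1$, while $g_\lambda$ stays bounded in $C^2$. The second order terms in the Ricci tensor of a metric $g$ are
\begin{align*}
\frac12g^{pq}\big(\partial_p\partial_ig_{jq}+\partial_p\partial_jg_{iq}-\partial_i\partial_jg_{pq}-\partial_p\partial_qg_{ij}\big).
\end{align*}
By the properties of $\tau_\lambda$, the perturbation contributes only to the last of these at leading order, and so
\begin{align*}
\Ric_{g_\lambda}=\Ric_{\bar g}+\chi\tau_\lambda+O(\lambda^{-1}).
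\end{align*}
For large $\lambda$, this tensor has a positive eigenvalue on $\overline B$ and positive trace on $M\backslash B$. We take $g_0=g_\lambda$.
\end{proof}

\subsection{End of the proofs of Theorems \ref{A} and \ref{B}}

\begin{proof}[Proof that (ii) and (iii) each imply (i) in Theorem \ref{A}(b)]
Apply the hypothesis to a metric $g_0$ with $\sec_{g_0}>1$, provided by Lemma \ref{gromov}, and use Theorem \ref{E}(a).
\end{proof}

\begin{proof}[Proof of the remaining implications in Theorem \ref{B}]
Clearly (ii) implies (iii). Assume (iii). By averaging, $\Ric^k_g\leq0$ implies that the Ricci curvature of $g$ is non-positive, so Lemma \ref{closed} shows that $M$ is open. We then apply (iii) to the conformal class of the metric $g_0$ in Lemma \ref{gromov}, and Theorem \ref{E}(b) gives (i).
\end{proof}

\section{Proof of Theorem \ref{D}: complete metrics with no curvature bound}\label{s4}

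In Sections \ref{s41} and \ref{s42}, $M$ is an open manifold and we assume that
\begin{align}\label{hyp}
\Ric^k_{g_0}\geq1,\qquad g=e^{2\phi}g_0\text{ is complete},\qquad\Ric^k_g\leq0.
\end{align}
We fix $j$ with $k+1\leq j\leq n-1$, so that in particular $j\geq2$. Gradients, norms and the Hausdorff measures $\cH^m$ on $M$ all refer to $g_0$.

\subsection{Volume estimates along the gradient flow}\label{s41}

Let $X=-\nabla\phi$, and denote its flow by $\Phi_t$. The point of estimate \eqref{v2} below is that, unlike \eqref{v1}, it remains useful on trajectories along which $\phi\to-\infty$.

\begin{lem}\label{flow}
The flow $\Phi_t$ is defined on all of $M$ for all $t\geq0$. Let $J_1,\dots,J_j\in T_xM$ be unit vectors, and put $J_i(t)=d\Phi_t(J_i)$. Then for $t\geq0$,
\begin{align}
|J_1(t)\wedge\dots\wedge J_j(t)|&\leq\exp\Big(\frac j2\big(\phi(x)-\phi(\Phi_t(x))-t\big)\Big),\label{v1}\\
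|X\wedge J_1(t)\wedge\dots\wedge J_j(t)|&\leq e^{-t}\max\{1,2|X(x)|\}^j.\label{v2}
\end{align}
\end{lem}

\begin{proof}
Along a trajectory, $\frac{d}{dt}\phi=-|X|^2$. Its $g$-length over an interval $[0,T)$ is therefore
\begin{align*}
\int_0^Te^\phi|X|\,dt\leq\sqrt T\Big(\int_0^Te^{2\phi}|X|^2\,dt\Big)^{1/2}\leq e^{\phi(x)}\sqrt{T/2}.
\end{align*}
Since $g$ is complete, the trajectory stays in a compact set over any bounded time interval. This proves the first assertion.\medskip

Let $S=S_{g_0}[\phi]$. By \eqref{ric} and \eqref{hyp}, $\ell_k(S)\geq1$. Let $k\leq m\leq n-1$ and let $E_0,\dots,E_m$ be orthonormal. Averaging over the $k$-element subsets of $\{E_1,\dots,E_m\}$, we find
\begin{align}\label{Sm}
S(E_0,E_0)+\frac1m\sum_{i=1}^mS(E_i,E_i)\geq1.
\end{align}
We draw two consequences. First, averaging as in \eqref{avg} gives $\tr_\Pi S\geq d/2$ for each subspace $\Pi$ of dimension $d\geq k+1$, and hence
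\begin{align}\label{tr}
\tr_\Pi\nabla^2\phi\geq\frac d2\big(1-|X|^2\big).
\end{align}
Second, if $X\neq0$ and $E_0=X/|X|$, then the gradient terms in \eqref{Sm} cancel exactly. Taking $m=j$, we obtain
\begin{align}\label{rad}
j\,\nabla^2\phi(E_0,E_0)+\sum_{i=1}^j\nabla^2\phi(E_i,E_i)\geq j.
\end{align}

Along the trajectory of $x$, each $J_i$, as well as $X$ itself, solves the linear equation $\nabla_tJ=-\nabla^2\phi(J)$. For linearly independent solutions spanning $\Pi(t)$, the logarithmic derivative of the norm of their wedge product is $-\tr_{\Pi(t)}\nabla^2\phi$. Linearly dependent solutions remain so, and for them there is nothing to prove. Integrating \eqref{tr} with $d=j$ now gives \eqref{v1}.\medskip

For \eqref{v2}, let $V(t)>0$ denote its left hand side. Choose an orthonormal basis $E_0,\dots,E_j$ of the span of $X,J_1,\dots,J_j$, with $E_0=X/|X|$. Since $\frac d{dt}\ln|X|=-\nabla^2\phi(E_0,E_0)$, inequality \eqref{rad} says that
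\begin{align*}
\frac d{dt}\ln\big((2|X|)^{j-1}V\big)\leq-j\leq-1\quad\text{at all times}.
\end{align*}
On the other hand, \eqref{tr} with $d=j+1\geq3$ gives
\begin{align*}
\frac d{dt}\ln V\leq-\frac32\cdot\frac34\leq-1\quad\text{whenever }2|X|\leq1.
\end{align*}
Consider $W=\max\{V,(2|X|)^{j-1}V\}$. Then $\ln W$ is the maximum of two smooth functions, each of which has derivative at most $-1$ at every time at which it attains the maximum. Hence $\ln W+t$ is non-increasing, and
\begin{align*}
V(t)\leq W(t)\leq e^{-t}W(0)\leq e^{-t}\max\{1,2|X(x)|\}^j,
\end{align*}
as claimed.
\end{proof}

\subsection{Small carriers for homology classes}\label{s42}

\begin{prop}\label{small}
Assume \eqref{hyp}. Let $A$ be a local coefficient system, $\zeta\in H_j(M;A)$ and $\ep>0$. Then there is a compact set $Z\subset M$ with $\cH^j(Z)<\ep$ such that, for every open set $U\supset Z$, the class $\zeta$ lies in the image of $H_j(U;A)\to H_j(M;A)$.
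\end{prop}

\begin{proof}
Represent $\zeta$ by a cycle $z$ in a non-empty finite $j$-dimensional subcomplex $P$ of a smooth triangulation of $M$. Let
\begin{align*}
Y_T=\bigcup_{0\leq t\leq T}\Phi_t(P),\qquad Y=\bigcup_{T\geq0}Y_T.
\end{align*}
The Jacobian of the map $(x,t)\mapsto\Phi_t(x)$ on $P\times[0,\infty)$ is the left hand side of \eqref{v2}, for an orthonormal basis $J_1,\dots,J_j$ tangent to $P$. As $P$ is compact, the area formula shows that
\begin{align}\label{fin}
\cH^{j+1}(Y)<\infty.
\end{align}

Let $r$ be the distance to $P$ with respect to $g$. It is proper, since $g$ is complete. With $c=1+\max_P\phi$, the set $Y$ lies in the open set $\{\phi<c\}$, on which $r$ is locally $e^c$-Lipschitz with respect to $g_0$. Applying the coarea inequality \cite[2.10.25]{Fed69} to a countable partition of $Y$ into small Borel sets, and using \eqref{fin}, we get
\begin{align*}
\int_0^\infty\cH^j\big(Y\cap\{r=R\}\big)\,dR\leq C(n)\,e^c\,\cH^{j+1}(Y)<\infty.
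\end{align*}
We may therefore fix $R>0$ such that $\cH^j(Y\cap\{r=R\})<\ep/2$.\medskip

On the compact set $\{r\leq R\}$, the function $\phi$ is bounded below. By \eqref{v1} and the area formula,
\begin{align*}
\cH^j\big(\Phi_T(P)\cap\{r\leq R\}\big)\leq C'e^{-jT/2},
\end{align*}
where $C'$ is independent of $T$. Fix $T$ so that the right hand side is less than $\ep/2$, and define the compact sets
\begin{align*}
Y_-=Y_T\cap\{r\leq R\},\qquad Y_+=\Phi_T(P)\cup\big(Y_T\cap\{r\geq R\}\big).
\end{align*}
Their union is $Y_T$, and their intersection
\begin{align*}
Z=\big(Y_T\cap\{r=R\}\big)\cup\big(\Phi_T(P)\cap\{r\leq R\}\big)
\end{align*}
satisfies $\cH^j(Z)<\ep$.\medskip

Let $U\supset Z$ be open. By compactness, there are open sets $U_\pm\supset Y_\pm$ with $U_-\cap U_+\subset U$. The cycle $z$ lies in $U_-$. The homotopy $\{\Phi_t\}_{0\leq t\leq T}$ shows that $z$ is homologous in $U_-\cup U_+$ to a cycle in $U_+$. By the Mayer-Vietoris sequence, the class of $z$ in $H_j(U_-;A)$ comes from $H_j(U_-\cap U_+;A)$. Hence $\zeta$ comes from $H_j(U;A)$.
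\end{proof}

\subsection{Proof of Theorem \ref{D}}

The metric $g_0$ is incomplete, and a set of small measure could in principle carry homology. To exclude this, we map $M$ to a simplicial complex and use the following version of the deformation argument of Federer \& Fleming \cite{FF60}, which is proved in Appendix \ref{app}. Complexes are metrised by placing their vertices at orthonormal vectors in a Hilbert space, so that all simplices of a given dimension are congruent.

\begin{lem}\label{ff}
There is $\ep_0=\ep_0(n)>0$ with the following property. Let $K$ be a locally finite simplicial complex of dimension $n$, let $1\leq j\leq n$, and let $Z\subset K$ be compact with $\cH^j(Z)<\ep_0$. Then $Z$ has an open neighbourhood $V$ such that $H_j(V;A)\to H_j(K;A)$ is zero for every local coefficient system $A$ on $K$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{D}]
We first claim that \eqref{hom} holds whenever \eqref{hyp} holds and there is a homotopy equivalence $\bar f:(M,g_0)\to K$, with $K$ as in Lemma \ref{ff}, which is locally $L$-Lipschitz for some constant $L$. An open $n$-manifold has the homotopy type of an $(n-1)$-dimensional complex, so we need only consider $k+1\leq j\leq n-1$. Every local system on $M$ is isomorphic to one pulled back from $K$. Given $\zeta\in H_j(M;\bar f^*A)$, take $Z$ from Proposition \ref{small} with $\ep=L^{-j}\ep_0$. Lemma \ref{ff} applies to $\bar f(Z)$ and gives a neighbourhood $V$. Since $\zeta$ comes from $\bar f^{-1}(V)$, we have $\bar f_*\zeta=0$. Thus $\zeta=0$, which proves the claim.\medskip

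For (b), let $\tau:K\to M$ be a smooth triangulation. The map $\tau^{-1}$ is locally Lipschitz, so it is locally $1$-Lipschitz for a sufficiently large metric $h$ on $M$. Let $g_0$ and $f$ be given by Lemma \ref{gromov}. The claim, applied with $\bar f=\tau^{-1}\circ f$, shows that $[g_0]$ has the required property.\medskip

For (a), rescale $g_0$ so that $\Ric^k_{g_0}\geq1$, and let $\tau:K\to M$ be a smooth triangulation. As $M$ is compact, $\tau^{-1}$ is Lipschitz. The claim, applied to its restriction to the interior of $M$, gives \eqref{hom}.\medskip

Suppose finally that $k=1$ in (a). By the Cartan-Hadamard theorem, the interior of $M$ is covered by $\mathbb{R}^n$. Thus $M$ is a finite aspherical complex, and \eqref{hom} says that $\pi_1(M)$ has homological dimension at most one. For a group with a finite classifying space, the homological and cohomological dimensions agree \cite[Theorem 4.6]{Bie81}. A finitely generated group of cohomological dimension at most one is free, by Stallings \cite{Sta68}. Hence $M$ is homotopy equivalent to a graph. If $n=3$, then $M$ is irreducible, since its interior is covered by $\mathbb{R}^3$. A compact irreducible $3$-manifold with non-empty boundary and free fundamental group is a ball or a possibly non-orientable ball with $1$-handles attached (see \cite[Theorem 5.2]{Hem76}). This finishes the proof.
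\end{proof}

\appendix
\section{Appendix: Proof of Lemma \ref{ff}}\label{app}

We include the standard projection argument in the form required for compact sets and local coefficients. Constants $C$ depend only on $n$, and $K^{(m)}$ denotes the $m$-skeleton of $K$.

\begin{proof}[Proof of Lemma \ref{ff}]
Suppose that $Z\subset K^{(m)}$ is compact, with $m>j$ and $\cH^j(Z)<\infty$. We construct a map $\psi_m:K\to K$, homotopic to the identity, such that
\begin{align}\label{proj}
\psi_m(Z)\subset K^{(m-1)}\quad\text{and}\quad\cH^j(\psi_m(Z))\leq C\,\cH^j(Z).
\end{align}
Let $\Delta$ be one of the finitely many $m$-simplices meeting $Z$, let $\Delta^\circ$ be its interior, and let $\Delta'$ be the concentric simplex of half the size. For $y\in\Delta'$, the radial projection $\pi_y:\Delta\backslash\{y\}\to\partial\Delta$ has local Lipschitz constant at most $C|x-y|^{-1}$ at $x$. Thus, for $y\in\Delta'\backslash Z$,
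\begin{align*}
\cH^j\big(\pi_y(Z\cap\Delta^\circ)\big)\leq C\int_{Z\cap\Delta^\circ}|x-y|^{-j}\,d\cH^j(x).
\end{align*}
Since $j<m$, the set $Z$ has zero $m$-dimensional measure, and $\int_{\Delta'}|x-y|^{-j}\,dy\leq C$ for all $x\in\Delta$. By Fubini's theorem, we can choose $y\in\Delta'\backslash Z$ so that the right hand side is at most $C\,\cH^j(Z\cap\Delta^\circ)$.\medskip

Shrink $\Delta$ towards $y$ by a homothety until it is disjoint from $Z$, and redefine $\pi_y$ on this small simplex to be the inverse homothety. The result is a continuous self-map of $\Delta$ which fixes $\partial\Delta$, and is therefore homotopic to the identity relative to $\partial\Delta$. These maps, together with the identity on the remaining simplices, define a self-map of $K^{(m)}$. By the homotopy extension property, it extends to a map $\psi_m$ which is homotopic to the identity and satisfies \eqref{proj}.\medskip

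Applying this for $m=n,n-1,\dots,j+1$, we move $Z$ to a compact subset of $K^{(j)}$ of measure at most $C\ep_0$. If $\ep_0$ is small, this set omits an interior point of each $j$-simplex, and one further projection moves it into $K^{(j-1)}$. Let $\psi$ be the composition of all these maps. Choose an open neighbourhood $N$ of $K^{(j-1)}$ which deformation retracts onto it, and put $V=\psi^{-1}(N)$. The inclusion of $V$ in $K$ is then homotopic to a map into the $(j-1)$-dimensional complex $K^{(j-1)}$. It therefore induces zero on $H_j$ for any local coefficients.
\end{proof}

\end{document}
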